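# Weighted contingency tables: exchange inequalities and Barvinok's Brunn–Minkowski question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok asked whether the weighted number of contingency tables is log-concave in the margins, for convex combinations of arbitrarily many margins. The case of collinear margins was proved recently. We prove the exact inequality for all weights, all table sizes and any number of margins, provided each margin differs from the mean by a transfer with a single source or a single sink. For unrestricted convex combinations we prove it up to a factor depending only on the deviations from the mean. We also determine all inequalities $Z(b)Z(b')\le Z(c)Z(c')$, with $b+b'=c+c'$, that hold for the flow counts of every network. Barvinok's question in full generality is not settled here.

## 1. Introduction

The volume of a polytope with fixed facet normals is a log-concave function of the positions of its facets. No such statement holds in general for the number of lattice points. Transportation polytopes, whose lattice points are contingency tables, may be an exception.

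Let $W=(w_{ij})$ be a non-negative $m\times n$ matrix. Let $T(R,C;W)$ be the sum of $\prod w_{ij}^{x_{ij}}$ over all non-negative integer matrices $x$ with row sums $R$ and column sums $C$. Suppose that the integer margins $(R,C)$ are a convex combination $\sum_{k=1}^p\alpha_k(R_k,C_k)$ of integer margins. Barvinok [B, (2.3)] asked whether
$$
T(R,C;W)\ \ge\ \prod_{k=1}^p T(R_k,C_k;W)^{\alpha_k}. \tag{1}
$$
He proved (1) up to a factor $(\kappa N/a)^{(a-1)/2}$, where $N$ is the common total of the tables, $a=\min(m,n)$, and $\kappa$ is an absolute constant [B, Cor. 2.2].

Lorentzian polynomials [BH] later led to log-concavity statements and lower bounds for tables and flows [BLP, LY1]. Leake and Mohammadi Yekta [LY2] proved log-concavity along lattice lines, for all unimodular systems, by a coefficientwise argument. They pose the inequality for general convex combinations as an open problem [LY2, Question 1.6]. On a lattice the two statements are different. For example, the row sum vector $(4,3,2)$ is the mean of $(5,2,2)$, $(4,4,1)$, $(3,3,3)$, and the triangle they span contains no three collinear lattice points.

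This paper concerns such non-collinear combinations. Compare $(R_k,C_k)$ with $(R,C)$. A *source* is a row whose sum goes up or a column whose sum goes down. A *sink* is a row whose sum goes down or a column whose sum goes up. Our main result, Theorem 5.5, gives (1) whenever every $(R_k,C_k)$ has at most one source or at most one sink. The sources and sinks may depend on $k$, and every line sum may vary. For arbitrary combinations it gives (1) up to an explicit factor. That factor is determined by the differences $(R_k-R,\,C_k-C)$ and the $\alpha_k$, and it does not grow with $m$, $n$ or $N$.

We work with integer flows, so the results also apply to binary and cell-bounded tables and to the Kostant partition function of type A. Section 3 reduces quadratic inequalities between flow counts to existence statements. Section 4 proves the exchange inequalities. In Section 5 we use them to construct an explicit supporting functional. Section 6 describes what is left open.

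## 2. Flows and tables

### 2.1. Networks

Let $V$ be a finite set, and let $\Lambda$ be the lattice of vectors in $\mathbb Z^V$ with coordinate sum $0$. We write $e_v$ for the unit vectors, $\nu^+$ for the positive part of $\nu$, and $\nu(U)=\sum_{v\in U}\nu_v$. Inequalities, absolute values and congruences of vectors are meant coordinatewise. We set $0^0=1$.

**Definition 2.1.** A *network* on $V$ is a finite directed multigraph $(V,E)$ without loops, with a function $w_a:\mathbb Z\to\mathbb R_{\ge0}$ for each arc $a$. We require that the support of $w_a$ is a non-empty finite interval, and that $w_a(j)^2\ge w_a(j-1)w_a(j+1)$ for all $j$.

For $x\in\mathbb Z^E$, let $\partial x\in\Lambda$ be outflow minus inflow. Define
$$
Z(b)=\sum_{x\in\mathbb Z^E,\ \partial x=b}\ \prod_{a\in E}w_a(x_a),\qquad b\in\Lambda .
$$

**Example 2.2.** Let $V$ consist of $m$ rows and $n$ columns, with an arc from each row to each column. Give the arc $(i,j)$ the weight $w_{ij}^x$ for $0\le x\le L$, and the weight $0$ otherwise. If $L$ is at least the total of every table under discussion, then
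$$
Z(R,-C)=T(R,C;W).
$$
For $L=1$ we get weighted binary contingency tables. The arcs $i\to j$ for $i<j$, with weight $1$ on a long interval $[0,L]$, give the Kostant partition function.

### 2.2. Three standard facts

We use the following results on flows; see [G] and [S2, Chapters 10–11].

**(F1) Decomposition.** Let $d\in\mathbb Z^E$ and $\nu=\partial d$. Then $d$ is a sum of unit flows along cycles and paths, each using every arc only in the direction given by the sign of $d$. Exactly $\nu_u^+$ of the paths start at $u$, and exactly $(-\nu)_v^+$ of them end at $v$.

**(F2) Integrality.** If $\partial x=b\in\Lambda$ has a real solution within given integer lower and upper bounds, then it has an integer solution within those bounds.

**(F3) Gale's criterion.** Consider a directed graph with non-negative integer capacities, and let $\eta\in\Lambda$. An integer flow $y$ between $0$ and the capacities with $\partial y=\eta$ exists if and only if, for every $U\subset V$, the total capacity of the arcs leaving $U$ is at least $\eta(U)$.

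## 3. Centered flows

### 3.1. Pairs of flows

**Definition 3.1.** For $h\in\mathbb Z^E$ and $\nu\in\Lambda$ let
$$
O_h(\nu)=\#\{d\in\mathbb Z^E:\ |d|\le h,\ \ d\equiv h \ (\mathrm{mod}\ 2),\ \ \partial d=\nu\}.
$$

This number is $0$ if $h$ has a negative coordinate. It depends on the graph but not on the weights.

**Lemma 3.2.** For each $\sigma\in\Lambda$ there are numbers $\gamma_h(\sigma)\ge0$, only finitely many of them non-zero, such that
$$
Z(b)Z(b')=\sum_h\gamma_h(\sigma)\,O_h(b-b')\qquad\text{whenever } b+b'=\sigma .
$$

*Proof.* Encode a pair of flows $(x,x')$ by $s=x+x'$ and $d=x-x'$. The conditions on the pair become
$$
\partial s=\sigma,\qquad \partial d=b-b',\qquad d\equiv s\pmod 2 .
$$
Fix $s$ and an arc $a$. On the integers $j\equiv s_a \pmod 2$ consider
$$
f_a(j)=w_a\Big(\frac{s_a+j}2\Big)\,w_a\Big(\frac{s_a-j}2\Big).
$$
This function is even and finitely supported. By the log-concavity of $w_a$ it is non-increasing in $|j|$. Therefore
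$$
f_a(j)=\sum_{r\ge0,\ r\equiv s_a}\big(f_a(r)-f_a(r+2)\big)\,\mathbf 1_{|j|\le r},
$$
with non-negative coefficients. Multiply these expansions over all arcs, sum over $d$, and then sum over all $s$ with $\partial s=\sigma$. The resulting coefficients do not involve $b-b'$. ∎

**Remark 3.3.** Grouping pairs of flows by their sum is the coefficientwise point of view of [LY2]. For $h=(1,\dots,1)$, the number $O_h(\nu)$ counts orientations with prescribed imbalances. In an Eulerian graph this count is largest at $\nu=0$; see [S1, BC].

### 3.2. A quadratic recursion

**Lemma 3.4.** We have
$$
O_h(\nu)^2-O_h(\nu)=\sum_{z\ne0,\ \partial z=0}O_{h-|z|}(\nu),
$$
where $z$ runs over $\mathbb Z^E$.

*Proof.* Let $d,d'$ both be counted by $O_h(\nu)$. Since $d\equiv d'\pmod 2$, the vectors $y=(d+d')/2$ and $z=(d-d')/2$ are integral. The conditions on $d=y+z$ and $d'=y-z$ translate as follows.

- The equations $\partial d=\partial d'=\nu$ mean $\partial y=\nu$ and $\partial z=0$.
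- The bounds $|y\pm z|\le h$ mean $|y|\le h-|z|$.
- The congruences $y\pm z\equiv h$ mean $y\equiv h-|z|\pmod 2$.

Hence $O_h(\nu)^2=\sum_{\partial z=0}O_{h-|z|}(\nu)$. The term $z=0$ is $O_h(\nu)$. ∎

### 3.3. From existence to counting

The index set in Lemma 3.4 does not depend on $\nu$. This lets us compare different values of $\nu$.

**Proposition 3.5.** Let $\nu,\nu_1,\dots,\nu_r\in\Lambda$. Suppose that for every $d\in\mathbb Z^E$ with $\partial d=\nu$ there is a $d'\in\mathbb Z^E$ with
$$
|d'|\le|d|,\qquad d'\equiv d\pmod 2,\qquad \partial d'\in\{\nu_1,\dots,\nu_r\}.
$$
Then $O_h(\nu)\le\sum_iO_h(\nu_i)$ for every $h$.

*Proof.* Both sides vanish unless $h\ge0$. For $h\ge0$ we use induction on $\sum_ah_a$. Put $A=O_h(\nu)$, $B_i=O_h(\nu_i)$ and $B=\sum_iB_i$.

We may assume $A\ge1$, and then the hypothesis gives $B\ge1$. By Lemma 3.4 and the induction hypothesis,
$$
A^2-A=\sum_{z\ne0,\ \partial z=0}O_{h-|z|}(\nu)\ \le\ \sum_i\ \sum_{z\ne0,\ \partial z=0}O_{h-|z|}(\nu_i)=\sum_i(B_i^2-B_i)\ \le\ B^2-B .
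$$
The function $t^2-t$ is strictly increasing for $t\ge1$, so $A\le B$. ∎

Call $y\in\mathbb Z^E$ a *part* of $d$ if each $y_a$ lies between $0$ and $d_a$, endpoints included. The rest of the paper uses this section only through the next statement.

**Corollary 3.6.** Let $b,b',\eta_1,\dots,\eta_r\in\Lambda$. Suppose that every $d\in\mathbb Z^E$ with $\partial d=b-b'$ has a part $y$ with $\partial y\in\{\eta_1,\dots,\eta_r\}$. Then
$$
Z(b)Z(b')\le\sum_{i=1}^rZ(b-\eta_i)\,Z(b'+\eta_i).
$$

*Proof.* The vector $d'=d-2y$ satisfies $|d'|\le|d|$ and $d'\equiv d\pmod2$. So Proposition 3.5 applies with $\nu=b-b'$ and $\nu_i=\nu-2\eta_i$. Multiply its conclusion by $\gamma_h(b+b')$, sum over $h$, and use Lemma 3.2. ∎

## 4. Inequalities for two margins

### 4.1. Two-term inequalities

**Theorem 4.1.** Let $b,b',c,c'\in\Lambda$ satisfy $b+b'=c+c'$. The following are equivalent.

1. The inequality $Z(b)Z(b')\le Z(c)Z(c')$ holds for every network on $V$.
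2. For every $U\subset V$, the number $c(U)$ lies in the closed interval with endpoints $b(U)$ and $b'(U)$.

*Proof.* Assume (2), and let $\partial d=b-b'$. Direct each arc according to the sign of $d_a$, and give it the capacity $|d_a|$. The capacity leaving $U$ is at least $\max\{b(U)-b'(U),0\}$. By (2) this is at least $b(U)-c(U)$. So by (F3), $d$ has a part $y$ with $\partial y=b-c$. Corollary 3.6 gives (1).

Conversely, suppose that (2) fails for $U$. Then $U$ is non-empty and proper. Take a tree on $V$ with exactly one arc between $U$ and its complement, directed out of $U$. Give this arc the indicator function of the interval between $b(U)$ and $b'(U)$. Give every other arc the indicator function of $[-L,L]$, with $L$ large.

In a tree each $\beta\in\Lambda$ is the boundary of exactly one integer flow, and that flow has the value $\beta(U)$ on the distinguished arc. Hence $Z(b)=Z(b')=1$ and $Z(c)=0$. ∎

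**Remark 4.2.** The choice $c=c'$ gives $Z(c+\mu)Z(c-\mu)\le Z(c)^2$. For tables this is the collinear case, due to [LY2].

### 4.2. The exchange inequality

**Theorem 4.3.** Let $b,b'\in\Lambda$ and $\nu=b-b'$. Fix a vertex $v$ and an integer $t$ with $1\le t\le-\nu_v$. Then
$$
Z(b)Z(b')\ \le\ \sum_q Z(b-q+te_v)\,Z(b'+q-te_v),
$$
where $q$ runs over the vectors in $\mathbb Z^V$ with $0\le q\le\nu^+$ and $q(V)=t$.

*Proof.* Let $\partial d=\nu$, and decompose $d$ as in (F1). Let $y$ be the sum of $t$ of the paths ending at $v$. Then $y$ is a part of $d$. We have $\partial y=q-te_v$, where $q_u$ is the number of chosen paths starting at $u$. Now apply Corollary 3.6. ∎

**Remark 4.4.** For $t=1$ this resembles the exchange axiom of M-concave functions [M], with a sum in place of a maximum. If $\nu$ has only one positive coordinate, the sum has a single term.

## 5. Inequalities for many margins

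### 5.1. Unit transfers and the potential

In Sections 5.1 and 5.2 we fix $b\in\Lambda$ with $Z(b)>0$.

**Definition 5.1.** For $u,v\in V$ let
$$
g(u,v)=\frac{Z(b+e_u-e_v)}{Z(b)},\qquad\qquad \lambda_u=\sum_{v\in V}g(u,v).
$$

Since $g(u,u)=1$, we have $\lambda_u\ge1$. For $\mu\in\Lambda$ we write $\lambda^\mu=\prod_u\lambda_u^{\mu_u}$.

**Proposition 5.2.** For all $u,v,w\in V$,
$$
g(u,v)\,g(v,w)\le g(u,w)\qquad\text{and}\qquad g(u,v)\le\frac{\lambda_u}{\lambda_v}.
$$

*Proof.* The first inequality is an equality if $v=u$ or $v=w$. Otherwise consider the pair
$$
(b+e_v-e_w,\ \ b+e_u-e_v).
$$
Its difference $2e_v-e_u-e_w$ is positive only at $v$, also when $u=w$. Apply Theorem 4.3 at the vertex $w$ with $t=1$. The only term is $q=e_v$, and we obtain
$$
Z(b+e_v-e_w)\,Z(b+e_u-e_v)\le Z(b)\,Z(b+e_u-e_w).
$$
This is the first inequality. Summing it over $w$ gives $g(u,v)\lambda_v\le\lambda_u$. ∎

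### 5.2. Arbitrary transfers

**Definition 5.3.** The *sources* of $\mu\in\Lambda$ are the vertices $u$ with $\mu_u>0$, and its *sinks* are the vertices $v$ with $\mu_v<0$. Let $\mathcal T(\mu)$ be the set of non-negative integer matrices $(D_{uv})$, with rows indexed by sources and columns by sinks, whose row sums are $\mu_u$ and whose column sums are $-\mu_v$. Put $K(\mu)=\#\mathcal T(\mu)$, with $K(0)=1$. We call $\mu$ a *star* if it has at most one source or at most one sink.

A star has $K(\mu)=1$.

**Theorem 5.4.** For every $\mu\in\Lambda$,
$$
\frac{Z(b+\mu)}{Z(b)}\ \le\ \sum_{D\in\mathcal T(\mu)}\ \prod_{u,v}g(u,v)^{D_{uv}}\ \le\ K(\mu)\,\lambda^\mu. \tag{2}
$$

*Proof.* By Proposition 5.2, each term of the sum is at most $\prod_{u,v}(\lambda_u/\lambda_v)^{D_{uv}}=\lambda^\mu$. This gives the second inequality. The first is trivial for $\mu=0$, and we prove it in two steps.

*One sink.* Let $\mu=q-te_v$, where $q\ge0$, $q_v=0$ and $q(V)=t\ge1$. Choose $u$ with $q_u>0$. The difference of the pair $(b,\,b+\mu)$ is $-\mu$. It is negative at $u$ and positive only at $v$. Theorem 4.3, applied at the vertex $u$ with one unit exchanged, gives
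$$
Z(b)\,Z(b+\mu)\le Z(b+e_u-e_v)\,Z(b+\mu-e_u+e_v).
$$
By induction on $t$ we conclude that
$$
Z(b+q-te_v)\le Z(b)\prod_ug(u,v)^{q_u}. \tag{3}
$$

*Several sinks.* We use induction on the number of sinks. Choose a sink $v$ and put $t=-\mu_v$. Apply Theorem 4.3 to the pair $(b+\mu,\,b)$, bound the second factor of each term by (3), and divide by $Z(b)$. The result is
$$
Z(b+\mu)\le\sum_{0\le q\le\mu^+,\ q(V)=t}Z(b+\mu-q+te_v)\prod_ug(u,v)^{q_u}.
$$
The sinks of $\mu-q+te_v$ are the sinks of $\mu$ other than $v$, so the induction hypothesis applies to this vector. The tables in $\mathcal T(\mu)$ whose column $v$ equals $q$ correspond bijectively to the tables in $\mathcal T(\mu-q+te_v)$: delete that column and the zero rows that result. This proves the first inequality of (2). ∎

The first inequality of (2) bounds a many-point function by a sum over pairings of two-point functions. In form it is an analogue of Newman's Gaussian inequality for ferromagnets [N].

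### 5.3. The Brunn–Minkowski inequality

**Theorem 5.5.** Consider any network. Let $b,b_1,\dots,b_p\in\Lambda$ satisfy $b=\sum_k\alpha_kb_k$, where $\alpha_k>0$ and $\sum_k\alpha_k=1$. Then
$$
Z(b)\ \ge\ \prod_{k=1}^p\left(\frac{Z(b_k)}{K(b_k-b)}\right)^{\alpha_k}.
$$
In particular, if every $b_k-b$ is a star, then
$$
Z(b)\ \ge\ \prod_{k=1}^pZ(b_k)^{\alpha_k}. \tag{4}
$$

*Proof.* We may assume that every $Z(b_k)$ is positive. Choose a flow $x_k$ of positive weight with $\partial x_k=b_k$. The real flow $\sum_k\alpha_kx_k$ has boundary $b$, and on each arc its value lies between the endpoints of the support of the weight. Hence $Z(b)>0$ by (F2).

Theorem 5.4 now gives
$$
Z(b_k)\le K(b_k-b)\,\lambda^{b_k-b}\,Z(b),
$$
with the same $\lambda$ for every $k$. Raise this to the power $\alpha_k$ and multiply over $k$. The powers of $\lambda$ cancel, because $\sum_k\alpha_k(b_k-b)=0$. ∎

By Example 2.2 we obtain the statement announced in the introduction.

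**Corollary 5.6.** Barvinok's inequality (1) holds for every non-negative matrix $W$ whenever each vector $(R_k-R,\ C-C_k)$ has at most one positive entry or at most one negative entry. For arbitrary margins it holds after the left side is multiplied by
$$
\prod_kK(R_k-R,\ C-C_k)^{\alpha_k}.
$$
Both statements also hold for weighted binary tables. ∎

A vector of $\Lambda$ with at most three non-zero entries is a star. Thus (1) holds whenever each $(R_k,C_k)$ differs from $(R,C)$ in at most three line sums, and these lines may be chosen separately for each $k$.

**Example 5.7.** Let all weights be $1$ and let $C=(3,3,3)$. The numbers of tables are as follows.

| row sums | $(4,3,2)$ | $(5,2,2)$ | $(4,4,1)$ | $(3,3,3)$ |
|---|---|---|---|---|
| tables | 45 | 33 | 30 | 55 |

Here (1) reads $45^3\ge33\cdot30\cdot55$. More generally, take any $W$, any margins $R,C$, and distinct rows $i_1,\dots,i_p$, with $i_{p+1}=i_1$. Corollary 5.6 gives
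$$
T(R,C;W)^p\ \ge\ \prod_{k=1}^pT(R+e_{i_k}-e_{i_{k+1}},\,C;\,W).
$$

### 5.4. A spectral criterion

The assumption on the deviations can be replaced by an assumption at the mean.

**Theorem 5.8.** Let $b=\sum_k\alpha_kb_k$ be as in Theorem 5.5, with $Z(b)>0$. Suppose that all the vectors $b_k-b$ are supported in $U\subset V$. Let $G$ be the $U\times U$ matrix with zero diagonal and off-diagonal entries $g(u,v)$. If the spectral radius of $G$ is at most $1$, then (4) holds.

*Proof.* Let $\theta>1$ and $\xi=\sum_{j\ge0}\theta^{-j}G^j\mathbf 1$. The vector $\xi$ is positive, and $G\xi\le\theta\xi$. So the matrix with entries $P_{uv}=G_{uv}\xi_v/\xi_u$ has row sums at most $\theta$.

For $\mu$ supported in $U$, the first inequality of (2) gives
$$
\frac{Z(b+\mu)}{Z(b)}\ \le\ \xi^\mu\sum_{D\in\mathcal T(\mu)}\prod_{u,v}P_{uv}^{D_{uv}}\ \le\ \xi^\mu\prod_{u:\ \mu_u>0}\Big(\sum_vP_{uv}\Big)^{\mu_u}\ \le\ \xi^\mu\,\theta^{\mu^+(V)} .
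$$
In the middle step we dropped the conditions on the column sums and used that multinomial coefficients are at least $1$.

Take the weighted geometric mean over $\mu=b_k-b$. The powers of $\xi$ cancel. Letting $\theta$ tend to $1$ gives (4). ∎

## 6. The remaining case

The factor $K(\mu)$ cannot be removed by improving the first inequality of (2), because that inequality is sharp for every $\mu$. To see this, take $b=0$ and the network with an arc from each source $u$ of $\mu$ to each sink $v$, carrying the weight $w_{uv}^x$ on a long interval $[0,L]$. Then $Z(0)=1$ and $g(u,v)=w_{uv}$, and the two sides coincide. In this example $b$ is on the boundary of the support of $Z$, and other potentials are available, so it is not a counterexample to (1).

We neither prove nor disprove (1) in general when some deviation has at least two sources and at least two sinks. This includes the case in which all weights are $1$. For such combinations our results are the bound of Theorem 5.5 and the criterion of Theorem 5.8.
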